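\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\title{When Is the Core of a Matching Market Small?\\ A Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the college preferences that guarantee a small core in large matching markets with contracts. No form of substitutability is assumed. The core is small in all large sparse markets with few short cycles and random outside options if and only if, in every finite market, all stable allocations assign the same students. Both properties are equivalent to a condition on individual colleges: a new contract changes the enrollment of at most one other student, and of none if its own student was already enrolled. Under this condition, nearly stable allocations exist in large markets and all of them nearly coincide, even with complementarities. Any violation yields large markets whose stable allocations differ in size by a constant fraction, and makes it NP-hard to decide who can be assigned.
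\end{abstract}

\section{Introduction}

Designers of centralized admissions systems usually take the choice among stable allocations to be unimportant. Two results support this view. By the rural hospital theorem, every stable allocation assigns the same students (Roth, 1986). By core convergence, almost every student in a large market has only one stable college (Immorlica and Mahdian, 2005; Kojima and Pathak, 2009).

Bir\'o, Hassidim, Romm, Shorrer and S\'ov\'ag\'o (2022) show that both results fail in Hungary, where colleges offer funded and unfunded seats. Yet both survive in other settings with complex preferences. The literature thus has sufficient conditions on one side and counterexamples on the other. We ask where the boundary lies.

The Hungarian core is large because of what Bir\'o et al.\ call \emph{local market power}. When an enrolled student is willing to give up her scholarship, the college can use it to enroll someone else. The next example shows a second force, which needs no financial terms.

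\begin{example}\label{ex}
There are three students, $a,b,p$, and two colleges. College $c$ has the resources to teach either $a$, or both $b$ and $p$. Its preferences are $\{a\}\succ_c\{b,p\}\succ_c\{b\}\succ_c\{p\}\succ_c\emptyset$. College $h$ has one seat and prefers $b$ to $a$. Student $a$ lists $h$ and then $c$, student $b$ lists $c$ and then $h$, and $p$ lists only $c$.

One stable allocation gives all three students their first choices. Another assigns $a$ to $c$ and $b$ to $h$, and leaves $p$ out. The sizes differ because $c$ \emph{amplifies}: one arrival changes the enrollment of two other students.
\end{example}

We say that a college satisfies \emph{single adjustment} if it has no local market power and never amplifies. Our main result (Theorem~\ref{th:main}) is that these two forces are the only obstacles to a small core. On any domain of college preferences that contains unit demand, single adjustment, the rural hospital theorem and core convergence are equivalent.

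Our large markets need not be uniformly random. Preferences are arbitrary, provided that applications are sparse and few students lie on short cycles of applications. The only randomness is that each student, after each entry of her list, stops with a small probability $\eps$. Under single adjustment, a student who lists $k$ contracts has two stable colleges with probability at most $k(1-\eps)^{g/2}$, where $g$ is the number of students on the shortest cycle through her (Theorem~\ref{th:bound}).

Single adjustment permits some complementarities, so the core can be empty. We show that it becomes nonempty once a vanishing fraction of the students is removed. Moreover, any two allocations that are stable at all but a vanishing fraction of the colleges agree on almost all students (Theorem~\ref{th:approx}). In the other direction, \emph{every} preference that violates single adjustment generates a large core that survives the noise and uses no short cycle (Theorem~\ref{th:large}). The same condition separates easy from hard enrollment problems (Theorems~\ref{th:rht} and~\ref{th:np}).

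The usual proof of core convergence starts at the student-optimal allocation and follows rejection chains. Here there may be no student-optimal allocation, and deferred acceptance may fail. We instead represent stable allocations as fixed points of a nonexpansive map on a hypercube. The main tool is a tail bound for the fixed points of any such map when random coordinates are erased (Lemma~\ref{lem:tail}).

After discussing related work, we present the model in Section~\ref{sec:model}, finite markets in Section~\ref{sec:finite}, and large markets in Section~\ref{sec:large}. Section~\ref{sec:disc} discusses the scope of the results. The appendix contains all proofs.

\subsection{Related Literature}

Roth and Peranson (1999) found small cores in data. Immorlica and Mahdian (2005) and Kojima and Pathak (2009) explained them for short random lists and responsive preferences. Storms (2013) extended the latter analysis to substitutable preferences that obey the law of aggregate demand. Ashlagi, Kanoria and Leshno (2017) treat long lists in unbalanced markets. Azevedo and Leshno (2016) and Che, Kim and Kojima (2019) treat a few colleges facing a continuum of students, and the latter also obtain approximate stability with complementarities. These papers give sufficient conditions.

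Large cores arise from localized preferences in Rheingans-Yoo (2024) and from financial aid in Bir\'o et al.\ (2022). The latter paper is our starting point. It proves that the core is large for Hungarian preferences by finding many copies of a small configuration, and that maximizing enrollment is NP-hard. Our treatment of local market power in Theorem~\ref{th:large} follows its idea. Amplification needs a different, global construction, which uses von Neumann's (1956) method of restoring noisy signals.

Hatfield and Milgrom (2005) prove the rural hospital theorem under substitutability and the law of aggregate demand, and show that the law is necessary \emph{given} substitutability; see also Fleiner (2003). Hatfield and Kojima (2010) extend sufficiency to unilateral substitutes. We find the maximal domain among all preferences.

The link between stable matching and nonexpansive networks is due to Mayr and Subramanian (1992), Subramanian (1994) and Feder (1992, 1995). They identified fan-out as the source of computational hardness, and the facts in Lemma~\ref{lem:basic} belong to their theory. We also use the fixed cube theorem of Bandelt and van de Vel (1987), whose odd cycles generalize those of Tan (1991) for roommates. We add the representation for arbitrary preferences over contracts, and the probabilistic analysis.

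\section{A Model of College Admissions}\label{sec:model}

We work in the framework of Hatfield and Milgrom (2005). The sets of students $S$, colleges $C$ and terms $T$ are finite. A \emph{contract} is a triple $(s,c,t)$. A set of contracts is \emph{feasible} if it has at most one contract for each student.

\paragraph{Students' preferences} Student $s$ has a strictly ordered, nonempty list $X_s$ of acceptable contracts. Let $X=\bigcup_sX_s$, let $X_c$ be the contracts in $X$ that name college $c$, and let $X_{sc}=X_s\cap X_c$. An \emph{allocation} is a feasible set $Y$ of acceptable contracts, and $Y_c=Y\cap X_c$. The \emph{market graph} is the simple bipartite graph that joins $s$ and $c$ when $X_{sc}\neq\emptyset$.

\paragraph{Colleges' preferences} College $c$ has an arbitrary strict preference over feasible sets of its contracts. From a menu $M$ it chooses its favorite feasible subset $\Ch_c(M)$. We write $E_c(M)$ for the set of students \emph{enrolled} in this choice, and $M+z$ for $M\cup\{z\}$. Rejected contracts are irrelevant:
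\begin{equation}\label{irc}
\Ch_c(M)\subseteq M'\subseteq M\quad\Longrightarrow\quad \Ch_c(M')=\Ch_c(M).
\end{equation}

\paragraph{Stability} An acceptable contract is \emph{available} at $Y$ if its student weakly prefers it to her assignment. Let $A_c(Y)$ be the available contracts of $c$. College $c$ is \emph{settled} at $Y$ if $\Ch_c(A_c(Y))=Y_c$. By \eqref{irc}, this says exactly that $Y$ is individually rational for $c$ and that $c$ is in no blocking coalition. An allocation is \emph{stable} if every college is settled, and \emph{$m$-stable} if at most $m$ colleges are not. The \emph{core} is the set of stable allocations.

\paragraph{Domains} A \emph{unit-demand} college never chooses more than one contract. A \emph{domain} is a class of college preferences that is closed under renaming and contains all unit-demand preferences. In a \emph{market over} a domain, colleges have preferences from the domain and students' lists are unrestricted.

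\section{The Set of Stable Allocations}\label{sec:finite}

\subsection{Single Adjustment}

\begin{definition}\label{def}
College $c$ satisfies \emph{single adjustment} if the following hold for every menu $M$ and every contract $z\notin M$ between $c$ and a student $s$.
\begin{enumerate}
\item[(a)] \emph{No local market power.} If $s\in E_c(M)$, then $E_c(M+z)=E_c(M)$.
\item[(b)] \emph{No amplification.} If $s\notin E_c(M)$, then $E_c(M+z)$ and $E_c(M)$ differ in at most one student other than $s$.
\end{enumerate}
\end{definition}

The Hungarian colleges of Bir\'o et al.\ violate (a), and college $c$ in Example~\ref{ex} violates (b). The condition places no restriction on how the terms of enrolled students change.

A college has \emph{unilateral substitutes} if a rejected contract that is its student's only contract in the menu stays rejected when another student's contract is added. Substitutable preferences have this property. The \emph{law of aggregate demand} says that $|\Ch_c(M)|$ is nondecreasing in $M$.

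\begin{proposition}\label{prop:lad}
Under unilateral substitutes, single adjustment is equivalent to the law of aggregate demand.
\end{proposition}

Single adjustment does not require substitutability, because the other student in (b) may be drawn in. A college that wants both of two students or neither satisfies it. Markets of such colleges encode all stable roommates problems.

\begin{theorem}\label{th:rht}
Suppose that all colleges satisfy single adjustment.
\begin{enumerate}
\item All stable allocations assign the same students.
\item A randomized algorithm with access to the choice functions runs in time polynomial in $|X|$ and, if the core is nonempty, finds a stable allocation with probability at least $1/2$.
\end{enumerate}
\end{theorem}

\subsection{Beyond Single Adjustment}

In the \emph{enrollment problem}, a policymaker names two sets of students and asks for a stable allocation that assigns everyone in the first and no one in the second. Theorem~\ref{th:rht} solves this problem under single adjustment.

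\begin{theorem}\label{th:np}
Fix any preference that violates single adjustment, and consider markets whose colleges are copies of it or have unit demand.
\begin{enumerate}
\item Some such market has stable allocations of different sizes.
\item Deciding whether the enrollment problem has a solution is NP-complete in these markets.
\end{enumerate}
\end{theorem}

Thus, on any domain where stability leaves a choice over who is assigned, that choice is computationally hard.

\section{Large College Admissions Markets}\label{sec:large}

\subsection{A Model of Large College Admissions Markets}

\paragraph{Random markets} A \emph{random market} consists of an arbitrary \emph{base market} and a number $\eps\in(0,1)$. Each contract in $X$ is placed in a set $\omega$ independently with probability $\eps$. Each student's list is then cut just after its first contract in $\omega$, if there is one. One can think of the cut as the position of her outside option. The notation $X$ and the market graph always refer to the base market. Let $g(s)$ be the least number of students on a cycle through $s$, with $g(s)=\infty$ if there is no such cycle.

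\paragraph{Regular sequences of markets} A sequence of random markets with a common $\eps$ and with $n=|S|\to\infty$ is \emph{regular} if
\begin{enumerate}
\item $\sum_{i\in S\cup C}|X_i|^2=O(n)$, and
\item for every fixed $g$, only $o(n)$ students have $g(s)\le g$.
\end{enumerate}
The sequence has a \emph{small core} if for every $\gamma>0$, with probability tending to one, any two stable allocations differ in the colleges of at most $\gamma n$ students. Being assigned in only one of them counts as a difference.

Conditions 1 and 2 are typical of short random lists. If $n$ students independently draw boundedly many contracts from $\Theta(n)$ equally likely colleges, then the sum in Condition~1 has expectation $O(n)$, and the expected number of cycles of any fixed length is bounded.

Neither Condition~2 nor the noise can be dropped, even with unit demand. Disjoint copies of a two-by-two market with two stable matchings have a large core despite the noise. Without noise, so does a single long cycle on which each agent prefers her clockwise neighbor.

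\subsection{Stable Allocations in Large Markets}

\begin{theorem}\label{th:main}
For every domain $\mathcal D$, the following are equivalent.
\begin{enumerate}
\item Every regular sequence of markets over $\mathcal D$ has a small core.
\item In every market over $\mathcal D$, all stable allocations assign the same students.
\item Every preference in $\mathcal D$ satisfies single adjustment.
\end{enumerate}
\end{theorem}

In particular, there is a largest domain on which the core converges. The next three theorems give stronger forms of the implications between statements 1 and 3. The first holds in markets of any size.

\begin{theorem}\label{th:bound}
In any random market whose colleges satisfy single adjustment, the probability that two stable allocations assign student $s$ to different colleges is at most
\[
|X_s|\,(1-\eps)^{g(s)/2}.
\]
\end{theorem}

The bound does not depend on capacities, on the number of agents, or on how preferences are correlated. It says nothing about existence, or about allocations that are only nearly stable. The second theorem covers both.

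\begin{theorem}\label{th:approx}
Consider a regular sequence of markets whose colleges satisfy single adjustment.
\begin{enumerate}
\item There is $m_n=o(n)$ such that, with probability tending to one, an $m_n$-stable allocation exists, and the core can be made nonempty by removing at most $m_n$ students.
\item For every $m_n=o(n)$ and $\gamma>0$, the probability that some two $m_n$-stable allocations differ in the colleges of more than $\gamma n$ students is $e^{-\Omega(n)}$.
\end{enumerate}
\end{theorem}

Part~2 implies that $o(n)$ colleges cannot move the market. They may violate single adjustment, or misreport jointly after seeing all lists. Any allocation that is stable for the altered preferences is $o(n)$-stable for the original ones, so almost all students still go to the same colleges.

\begin{theorem}\label{th:large}
Fix any preference that violates single adjustment. For all sufficiently small $\eps>0$ there are $\Delta>0$ and a regular sequence of markets, whose colleges are copies of this preference or have unit demand, with the following property. With probability tending to one, there are two stable allocations whose sizes differ by at least $\Delta n$. In these markets $\max_i|X_i|$ is bounded and $\min_sg(s)\to\infty$.
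\end{theorem}

\section{Discussion}\label{sec:disc}

To rule out a large core in a regular sequence of markets, it is enough to check each college's admission rule separately against Definition~\ref{def}. No weaker test of this kind that admits unit-demand colleges can work.

The results have three limits. First, they concern who attends which college. Terms can vary across stable allocations even when there is one student and one college. Second, Theorem~\ref{th:large} constructs its markets, as maximal domain results do. It does not say that a violation enlarges the core under every distribution of lists. Third, the random cuts are a richness assumption that differs from the fixed-length random lists of Kojima and Pathak (2009), and regularity excludes markets with a few very large colleges. A characterization for markets with long lists remains open.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
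\item Ashlagi, I., Y. Kanoria and J. Leshno (2017). Unbalanced random matching markets: The stark effect of competition. \emph{J. Polit. Econ.} 125.
\item Azevedo, E. and J. Leshno (2016). A supply and demand framework for two-sided matching markets. \emph{J. Polit. Econ.} 124.
\item Bandelt, H.-J. and M. van de Vel (1987). A fixed cube theorem for median graphs. \emph{Discrete Math.} 67.
\item Bir\'o, P., A. Hassidim, A. Romm, R. Shorrer and S. S\'ov\'ag\'o (2022). The large core of college admission markets: Theory and evidence. arXiv:2010.08631.
\item Che, Y.-K., J. Kim and F. Kojima (2019). Stable matching in large economies. \emph{Econometrica} 87.
\item Erd\H{o}s, P. and H. Sachs (1963). Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Univ. Halle} 12.
\item Feder, T. (1992). A new fixed point approach for stable networks and stable marriages. \emph{J. Comput. Syst. Sci.} 45.
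\item Feder, T. (1995). Stable networks and product graphs. \emph{Mem. Amer. Math. Soc.} 116.
\item Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Math. Oper. Res.} 28.
\item Hatfield, J. and F. Kojima (2010). Substitutes and stability for matching with contracts. \emph{J. Econ. Theory} 145.
\item Hatfield, J. and P. Milgrom (2005). Matching with contracts. \emph{Amer. Econ. Rev.} 95.
\item Immorlica, N. and M. Mahdian (2005). Marriage, honesty, and stability. \emph{Proc. SODA}.
\item Kojima, F. and P. Pathak (2009). Incentives and stability in large two-sided matching markets. \emph{Amer. Econ. Rev.} 99.
\item Mayr, E. and A. Subramanian (1992). The complexity of circuit value and network stability. \emph{J. Comput. Syst. Sci.} 44.
\item Papadimitriou, C. (1991). On selecting a satisfying truth assignment. \emph{Proc. FOCS}.
\item Rheingans-Yoo, R. (2024). Large random matching markets with localized preference structures can exhibit large cores. \emph{Games Econ. Behav.} 144.
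\item Roth, A. (1986). On the allocation of residents to rural hospitals. \emph{Econometrica} 54.
\item Roth, A. and E. Peranson (1999). The redesign of the matching market for American physicians. \emph{Amer. Econ. Rev.} 89.
\item Storms, E. (2013). Incentives and manipulation in large market matching with substitutes. Thesis, Stanford University.
\item Subramanian, A. (1994). A new approach to stable matching problems. \emph{SIAM J. Comput.} 23.
\item Tan, J. (1991). A necessary and sufficient condition for the existence of a complete stable matching. \emph{J. Algorithms} 12.
\item von Neumann, J. (1956). Probabilistic logics and the synthesis of reliable organisms from unreliable components. In \emph{Automata Studies}.
\end{list}}

\appendix
\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:lad}]
Let $z$ be a contract of $s$. Suppose that $p\ne s$ is not in $E_c(M)$ but has a contract $y\in\Ch_c(M+z)$. By \eqref{irc}, deleting her other contracts changes neither choice, which contradicts unilateral substitutes. Hence $E_c(M+z)\subseteq E_c(M)\cup\{s\}$. If $z$ is not chosen, nothing changes. If it is chosen, the applicable part of Definition~\ref{def} says exactly that $|E_c(M+z)|\ge|E_c(M)|$.
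\end{proof}

\subsection*{Proof of Theorem~\ref{th:rht}}

We allow an arbitrary set of cuts $\omega\subseteq X$; the base market is the case $\omega=\emptyset$. Let $\bar\omega$ be $\omega$ together with the last contract of every base list. For $u,v\subseteq X$ let $d(u,v)=|u\sd v|$. A map is \emph{nonexpansive} if it does not increase $d$. A set is \emph{between} $u$ and $v$ if it agrees with them wherever they agree. The \emph{median} of three sets consists of the elements that belong to at least two.

Order $X_{sc}$ by the list of $s$. For $x\subseteq X$, let the menu $M_c(x)$ contain the first $|x\cap X_{sc}|$ contracts of $X_{sc}$ for each $s$. Let $e_{sc}(x)$ be $1$ if $s\in E_c(M_c(x))$ and $0$ otherwise. Let $R(x)$ contain the first $|x\cap X_{sc}|-e_{sc}(x)$ contracts of each $X_{sc}$. Thus
\begin{equation}\label{eq:e}
e_{sc}(x)=|x\cap X_{sc}|-|R(x)\cap X_{sc}|.
\end{equation}
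Let $O(u)$ contain the first contract of every base list and the successor, if any, of every contract in $u$. Informally, $R$ maps offers to rejections and $O$ maps rejections to offers. Put $H=R\circ O$. For any $G:2^X\to2^X$, define
\[
\Fix_G(\omega)=\{u\subseteq X: G(u\setminus\omega)=u\}.
\]
Since $O$ ignores last contracts, $\Fix_H(\omega)=\Fix_H(\bar\omega)$. If $u\in\Fix_H(\omega)$ and $x=O(u\setminus\omega)$, then \eqref{eq:e} gives
\begin{equation}\label{eq:count}
\sum_ce_{sc}(x)=|x\cap X_s|-|u\cap X_s|=1-|u\cap\bar\omega\cap X_s|.
\end{equation}

\begin{lemma}\label{lem:rep}
Consider the market cut at $\omega$.
\begin{enumerate}
\item For an allocation $Y$, let $u(Y)$ be the set of acceptable contracts that their students strictly prefer to their assignments, and let $x=O(u(Y)\setminus\omega)$. If $c$ is settled, then $R(x)$ and $u(Y)$ agree on $X_c$, and $e_{sc}(x)=1$ exactly when $Y$ assigns $s$ to $c$. In particular, $u(Y)\in\Fix_H(\omega)$ if $Y$ is stable.
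\item If $u\in\Fix_H(\omega)$, then some stable allocation assigns $s$ to $c$ exactly when $e_{sc}(O(u\setminus\omega))=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part~1, $x$ is the set of available contracts, so $M_c(x)=A_c(Y)$. A settled college enrolls the students assigned to it, and $R$ removes the last available contract of each of them. This is her contract in $Y$.

For part~2, let $x=O(u\setminus\omega)$ and $Y=\bigcup_c\Ch_c(M_c(x))$. Fix $s$. If all her acceptable contracts are in $u$, then they are all in $x$, and \eqref{eq:count} shows that no college enrolls her. Otherwise let $z$ be her first contract outside $u$, say the $i$th contract of $X_{sc}$. It is acceptable, and $x$ contains her list up to $z$. Since $u=R(x)$ meets $X_{sc}$ in an initial segment, $|u\cap X_{sc}|=i-1$. By \eqref{eq:e}, $e_{sc}(x)=1$ and $|x\cap X_{sc}|=i$. So $c$ gives her a contract at least as good as $z$, and by \eqref{eq:count} no other college enrolls her.

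Hence $Y$ is an allocation and $Y_c\subseteq A_c(Y)\subseteq M_c(x)$ for all $c$. It is stable by \eqref{irc}.
\end{proof}

\begin{lemma}\label{lem:parity}
Assume single adjustment.
\begin{enumerate}
\item For each $c$, the map $x\cap X_c\mapsto R(x)\cap X_c$ is nonexpansive. Hence so is $H$.
\item Suppose that $\rho=R(x)\sd R(x')$ contains no last contract and that $x\sd x'$ is the set of successors of $\rho$. Then the edges $sc$ with $e_{sc}(x)\ne e_{sc}(x')$ form an edge-disjoint union of cycles, and every student on them has a contract in $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add one element of $X_{sc}$ to $x$. The menu gains one contract of $s$. If her enrollment is unchanged, so is everyone else's, by (a) or by \eqref{irc}. Then $R$ gains one element. Otherwise she becomes enrolled, $R$ is unchanged on $X_{sc}$, and by (b) it changes in at most one element elsewhere. The triangle inequality gives part~1.

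In part~2, $x\sd x'$ and $\rho$ have equally many elements in each $X_s$. They therefore have the same size, and by part~1 they have equally many elements in each $X_c$. By \eqref{eq:e}, $e_{sc}$ changes exactly when $|(x\sd x')\cap X_{sc}|+|\rho\cap X_{sc}|$ is odd. These numbers have an even sum at every student and every college, so all degrees are even. An odd number at $sc$ requires $\rho\cap X_s\neq\emptyset$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $G$ be nonexpansive and let $u,v,w\in\Fix_G(\omega)$.
\begin{enumerate}
\item $u\cap\omega=v\cap\omega$.
\item If $u$ is disjoint from $\omega\sd\omega'$, then $u\in\Fix_G(\omega')$.
\item The median of $u,v,w$ is in $\Fix_G(\omega)$.
\item There is a chain $u=u^0,\dots,u^k=v$ in $\Fix_G(\omega)$ whose \emph{rotations} $u^{i-1}\sd u^i$ partition $u\sd v$, such that on each rotation every member of $\Fix_G(\omega)$ agrees entirely with $u$ or entirely with $v$.
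\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 follows from $d(u,v)\le d(u\setminus\omega,v\setminus\omega)$, and part~2 is immediate. For part~3, let $m$ be the median and $m'=G(m\setminus\omega)$. Then $d(u,m')+d(m',v)\le d(u,m)+d(m,v)=d(u,v)$, so $m'$ is between $u$ and $v$. The same holds for the other two pairs, so $m'=m$.

For part~4, take a longest chain of distinct fixed points whose consecutive differences partition $u\sd v$. No fixed point is strictly between $u^{i-1}$ and $u^i$. So the median of these two with any fixed point equals one of the two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rht}]
By Lemma~\ref{lem:rep} and \eqref{eq:count}, a stable $Y$ assigns $s$ exactly when $u(Y)\cap\bar\omega\cap X_s=\emptyset$. By Lemma~\ref{lem:basic}(1), this does not depend on $Y$.

For the algorithm we use the random walk of Papadimitriou (1991). Start at any $u$. While $H(u)\ne u$, flip a uniformly random coordinate in $u\sd H(u)$. If $v$ is a fixed point, then $d(H(u),v)\le d(u,v)$, so at least half of these flips move $u$ toward $v$. Thus $(|X|-d(u,v))^2$ rises by at least one in expectation at each step, and the expected number of steps is at most $|X|^2$. Run the walk for at most $2|X|^2$ steps and apply the construction in Lemma~\ref{lem:rep}(2).
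\end{proof}

\subsection*{Proof of Theorem~\ref{th:np}}

Let $c$ violate single adjustment at a menu $M$ and a contract $z$ of $s$. If $c$ violates (a) anywhere, choose a violation of (a) with $|M|$ minimal. Put $Y=\Ch_c(M)$ and $Y'=\Ch_c(M+z)$. By \eqref{irc}, $z\in Y'$, and we may assume $M+z=Y\cup Y'$. A student's \emph{backup} is a unit-demand college that only she lists, that accepts her, and that comes last on her list.

\paragraph{The switch} Suppose that (a) fails. Choose $p\in E_c(M)\sd E_c(M+z)$. Let $s$ list her contract in $Y$ and then $z$. Let every other student list her contract in $Y'$ and then her contract in $Y$, omitting any that is missing or repeated. Give backups to all students but $p$. Call this market a \emph{switch}.

Both $Y$ and $Y'$, completed with backups, are stable. Indeed, the menu available to $c$ is $M$ at $Y$, and it lies between $Y'$ and $M+z$ at $Y'$. The two allocations differ in size by one.

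\paragraph{Circuits} A student \emph{reaches} a college if she has an acceptable contract there and no earlier college on her list enrolls her. A \emph{gate} is a college with designated input and output students. An input is $1$ if that student reaches the gate. An output is $1$ if that student reaches the gate and is not enrolled. Students other than inputs are \emph{residents} and list the gate first. We connect gates by using an output student of one as an input student of the next, which she lists next. All students have backups unless we say otherwise. A student without a backup is unassigned exactly when her last output is $1$.

An OR gate is a unit-demand college that ranks its inputs above a resident, who is the output. An AND gate is a unit-demand college with two inputs, the lower ranked of whom is the output.

Suppose that $c$ satisfies (a) and violates (b). Then $z$ is the only contract of $s$ in $M+z$. Make $s$ the input, and let the other students be residents who list their contracts in $M$. Take as outputs two residents in $E_c(M)\sd E_c(M+z)$. Each output equals the input or its negation. We correct a negated output by feeding it into a new copy of $c$ and using the same output there. The result is a \emph{splitter}, whose graph is a tree and whose two outputs both equal its input.

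Signals that satisfy all gate equations give a stable allocation. Let each college choose from the acceptable contracts of the students who reach it; this menu contains its available contracts, so \eqref{irc} applies. Conversely, every stable allocation satisfies the gate equations. This is clear for unit-demand gates. At a copy of $c$, the only unavailable contracts of residents belong to enrolled students, and by (a) adding them does not change enrollment.

\begin{proof}[Proof of Theorem~\ref{th:np}]
If (a) fails, the switch proves part~1. Otherwise connect one output of a splitter back to its input through a one-input OR gate, and remove the backup of the other output. This \emph{loop} can carry $0$ or $1$, and the two stable allocations differ in size by one.

The enrollment problem is in NP. We reduce from 3-SAT. For each literal we build a module with a \emph{main output} and one \emph{clause output} for each occurrence. For a constant $\beta\in\{0,1\}$, the module has two properties.
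\begin{enumerate}
\item[(i)] In any stable allocation with main output $0$, all clause outputs equal $\beta$.
\item[(ii)] It has a stable state with main output $0$, and one with main output $1$ and all clause outputs equal to $1-\beta$.
\end{enumerate}

If (a) holds, take a loop followed by splitters, with $\beta=0$.

If (a) fails, take switches $0,1,\dots,k$, where $k$ is the number of occurrences, and write $s_i,p_i$ for their students $s,p$. Add a unit-demand college $h$ that ranks $p_0$ first, then $s_1,\dots,s_k$, and then a resident $f$. Student $p_0$ lists $h$ after her switch. For $i\ge1$, student $s_i$ lists $h$ between her two contracts with her switch. The main output is $f$, and the clause outputs are $p_1,\dots,p_k$. Let $\beta=0$ if $p\in E_c(M)$, and $\beta=1$ otherwise.

For (i), if $h$ enrolls $f$, then each $s_i$ with $i\geq1$ holds her first contract. The menu available at switch $i$ is then a subset of $M$ that omits only contracts of enrolled students. By the minimality of $|M|$, adding these one at a time does not change enrollment, which is therefore $E_c(M)$. For the first state in (ii), let switch $0$ enroll $p_0$, put the other switches at $Y$, and assign $f$ to $h$. For the second, let switch $0$ reject $p_0$, assign her to $h$, and put the other switches at $Y'$.

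Now feed the main outputs of each pair of opposite literals into an AND gate, and require the result to be $0$. For each clause, require the OR of its three outputs to be $1$ if $\beta=0$, and their AND to be $0$ if $\beta=1$. After the backups of these final output students are removed, each requirement says that a given student is assigned or is unassigned. By (ii), a satisfying assignment gives a solution. By (i), in any solution the literals with main output $1$ meet every clause, and they include no opposite pair.
\end{proof}

\subsection*{Proofs of Theorems~\ref{th:main} and~\ref{th:bound}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Statements 2 and 3 are equivalent by Theorems~\ref{th:rht} and~\ref{th:np}. Statements 1 and 3 are equivalent by Theorem~\ref{th:approx}(2), with $m_n=0$, and Theorem~\ref{th:large}. These are proved below.
\end{proof}

\begin{lemma}\label{lem:tail}
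Let $G:2^X\to2^X$ be nonexpansive, and fix $\sigma\subseteq D\subseteq X$. Say that $u$ has \emph{type $0$} if $u\cap D=\sigma$, and \emph{type $1$} if $u\cap D=D\setminus\sigma$. Let $\omega$ contain each element independently with probability $\eps$. Let $\mathcal E$ be the event that $\Fix_G(\omega)$ contains both types, and on this event let $L$ be the least distance between a fixed point of type $0$ and one of type $1$. Then for every $t$,
\[
\Pr(\mathcal E\text{ and }L\ge t)\le(1-\eps)^{t/2}.
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:basic} throughout. For each $\omega\in\mathcal E$, choose a closest pair $u_\omega,v_\omega$ of types $0$ and $1$, and put $U_\omega=v_\omega\setminus u_\omega$. This set is disjoint from $\omega$. If $w\in\Fix_G(\omega)$ has type $1$, the median of $u_\omega,v_\omega,w$ has type $1$ and is between $u_\omega$ and $v_\omega$, so it equals $v_\omega$. Hence
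\begin{equation}\label{eq:forced}
\text{every member of $\Fix_G(\omega)$ of type $1$ contains $U_\omega$.}
\end{equation}

We claim that $(\omega,Z)\mapsto\omega\cup Z$ is injective on pairs with $\omega\in\mathcal E$ and $Z\subseteq U_\omega$. Suppose that $\omega_1\cup Z_1=\omega_2\cup Z_2=\omega'$, so that $\omega_i=\omega'\setminus Z_i$. Write $u_i,v_i$ for the pair chosen at $\omega_i$.

Since $u_i$ avoids $Z_i$, both $u_1$ and $u_2$ are in $\Fix_G(\omega')$. They agree on $\omega'$, so both avoid $Z_1\cup Z_2$. Next, $v_1$ agrees with $u_1$ on $\omega_1\supseteq Z_2\setminus Z_1$, so $v_1$ avoids $Z_2\setminus Z_1$. Likewise $v_2$ avoids $Z_1\setminus Z_2$. It follows that $u_1,v_1,v_2$ all belong to $\Fix_G(\omega'\setminus(Z_1\cup Z_2))$. So does their median $w$, which has type $1$. Each element of $Z_1\sd Z_2$ is missing from $u_1$ and from one of $v_1,v_2$, and hence from $w$. Therefore $w$ is in both $\Fix_G(\omega_1)$ and $\Fix_G(\omega_2)$. By \eqref{eq:forced}, $w$ contains $Z_1\cup Z_2$. So $Z_1=Z_2$, which proves the claim.

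Summing probabilities over the image gives
\[
1\ge\sum_{\omega\in\mathcal E}\Pr(\omega)\sum_{Z\subseteq U_\omega}\Big(\frac{\eps}{1-\eps}\Big)^{|Z|}
=\mathbb E\big[\mathbf 1_{\mathcal E}\,(1-\eps)^{-|v_\omega\setminus u_\omega|}\big].
\]
By symmetry, the same bound holds with $u_\omega\setminus v_\omega$. The Cauchy--Schwarz inequality gives $\mathbb E[\mathbf 1_{\mathcal E}(1-\eps)^{-L/2}]\le1$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
Suppose that stable allocations $Y,Y'$ assign $s$ to different colleges. Take the chain from $u(Y)$ to $u(Y')$ in Lemma~\ref{lem:basic}(4). The enrollment of $s$ changes at some step, whose rotation $\rho$ avoids $\bar\omega$. By Lemma~\ref{lem:parity}(2), $s$ lies on a cycle all of whose students have contracts in $\rho$. Thus $|\rho|\ge g(s)$, and $\rho$ contains some $z\in X_s$. Any two fixed points that differ at $z$ differ on all of $\rho$. So the event in Lemma~\ref{lem:tail} occurs for $G=H$, $D=\{z\}$, $\sigma=\emptyset$ and $t=g(s)$. Sum over $z\in X_s$.
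\end{proof}

\subsection*{Proof of Theorem~\ref{th:approx}}

By Condition~1, $|X|=O(n)$. By the same condition and the Cauchy--Schwarz inequality, any $o(n)$ agents have $o(n)$ contracts in total, uniformly in the choice of agents. By Condition~2, there is $g_n\to\infty$ such that only $o(n)$ students, and hence only $o(n)$ colleges, lie on \emph{short} cycles, meaning cycles with fewer than $g_n$ students.

\begin{proof}[Proof of part~1]
Remove the students on short cycles, and let $X$ and $H$ refer to the remaining market. Fix $\omega$ and put $F(u)=H(u\setminus\omega)$.

\emph{A fixed cube.} For $\pi\in[0,1]^X$, draw $u$ with independent coordinates of means $\pi$, and map $\pi$ to the mean of $F(u)$. By Brouwer's theorem, some $\pi$ is fixed. Then $F$ maps the support $Q$ of $u$, which is a subcube, into itself. For an independent copy $u'$, both $d(u,u')$ and $d(F(u),F(u'))$ have expectation $\sum_z2\pi_z(1-\pi_z)$. Since $F$ is nonexpansive, it is an isometry of $Q$. So it permutes the free coordinates of $Q$ and complements some of them. No free coordinate is in $\bar\omega$, because $F$ ignores $\bar\omega$.

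Call a cycle of this permutation \emph{odd} if it has an odd number of complementations. Let $D$ contain one coordinate from each odd cycle, and put $G_D(u)=H(u\sd D)$. This map is nonexpansive, and $G_D(u\setminus\omega)=F(u\sd D)$. On $Q$, the map $u\mapsto F(u\sd D)$ has no odd cycle. Its fixed points in $Q$ therefore take either of two complementary patterns on each cycle, independently. Choose two of them, $u$ and $v$, that differ exactly on the odd cycles, with $u\cap D=\emptyset$ and $v\supseteq D$.

\emph{Odd cycles are long.} Let $\rho$ be an odd cycle and $v'=v\sd\rho$. Put $x=O((v\sd D)\setminus\omega)$ and $x'=O((v'\sd D)\setminus\omega)$. Then $R(x)=v$ and $R(x')=v'$, and Lemma~\ref{lem:parity}(2) applies. Let $s$ be the student of the contract in $\rho\cap D$. By \eqref{eq:e},
\[
\sum_ce_{sc}(x)=1+|((v\sd D)\setminus\bar\omega)\cap X_s|-|v\cap X_s|.
\]
This number rises by two when $v$ is replaced by $v'$. So some enrollment changes, and there is a cycle of the market graph whose students all have contracts in $\rho$. Hence $|\rho|\ge g_n$.

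\emph{Odd cycles are few.} If $w\in\Fix_{G_D}(\omega)$ avoids $D$, the median of $u,v,w$ is a fixed point between $u$ and $v$ that avoids $D$, so it equals $u$. Thus $w$ agrees with $u$ on all odd cycles. In the same way, a fixed point that contains $D$ agrees with $v$ on them. So $L\ge g_n|D|$ in Lemma~\ref{lem:tail} for $G_D$ and $\sigma=\emptyset$.

Put $\mu=|X|(1-\eps)^{g_n/2}=o(n)$ and $m=\lceil2e\mu+\sqrt n\rceil$. For each fixed $D$, the map $G_D$ does not depend on $\omega$. A union bound over $D$ gives
\[
\Pr(|D|\ge m)\le\sum_{i\ge m}\binom{|X|}{i}(1-\eps)^{g_ni/2}\le\sum_{i\ge m}(e\mu/i)^i\le2^{1-m}.
\]

Finally, $F(v\setminus D)=v$, so $v\in\Fix_H(\omega\cup D)$. Lemma~\ref{lem:rep} gives a stable allocation of the market cut at $\omega\cup D$. By \eqref{eq:count}, the students with contracts in $D$ are unassigned in it. By \eqref{irc}, it stays stable when they are removed, and the other students' lists are those given by $\omega$. With probability tending to one, we have removed $o(n)$ students in all. If we return them unassigned, only the $o(n)$ colleges that they list can become unsettled.
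\end{proof}

\begin{proof}[Proof of part~2]
We turn two nearly stable allocations into exact fixed points of one of $e^{o(n)}$ nonexpansive maps, and then apply Lemma~\ref{lem:tail} to each map. All $o(n)$ bounds below are independent of $\omega$ and of the allocations.

Let $Y,Y'$ be $m_n$-stable and differ in the colleges of more than $\gamma n$ students. Put $u=u(Y)$, $v=u(Y')$, $x=O(u\setminus\omega)$ and $y=O(v\setminus\omega)$. For each college, define
\[
I_c=(x\sd y)\cap X_c,\qquad J_c=((u\sd v)\setminus\bar\omega)\cap X_c.
\]
Taking successors shows that $\sum_c|I_c|=\sum_c|J_c|$.

\emph{Exceptional colleges.} Let $B_0$ be the set of colleges that are unsettled at $Y$ or at $Y'$, or that lie on a short cycle. For $c\notin B_0$, Lemmas~\ref{lem:rep}(1) and~\ref{lem:parity}(1) give $|J_c|\le|I_c|$. Since the totals are equal, the inequality is strict for at most $\sum_{c\in B_0}|X_c|=o(n)$ of these colleges. Add them to $B_0$ to obtain $B$. Let $X_B$, $I$ and $J$ be the unions of $X_c$, $I_c$ and $J_c$ over $c\in B$. Then $|X_B|=o(n)$ and $|I|=|J|$.

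\emph{A modified map.} Define $R'$ to equal $R$ outside $X_B$. On $X_B\setminus J$, let it be constant and equal to $u$. Match $J$ with $I$ according to a fixed order on $X$. Let each output coordinate in $J$ be a copy or the negation of its partner in $I$, whichever makes $R'(x)$ agree with $u$ there. Then $R'$ is nonexpansive, and so is $G=R'\circ O$.

Let $\tilde v$ agree with $u$ on $X_B\setminus J$ and with $v$ elsewhere. It differs from $v$ only within $\bar\omega$, so $O(\tilde v\setminus\omega)=y$. By construction, $R'(x)=u$ and $R'(y)=\tilde v$. Hence $u,\tilde v\in\Fix_G(\omega)$.

\emph{Rotations.} Take the chain from $u$ to $\tilde v$ in Lemma~\ref{lem:basic}(4). Its rotations avoid $\bar\omega$. Call a rotation \emph{active} if $e_{sc}(O(\,\cdot\setminus\omega))$ changes at that step for some $s$ and some $c\notin B$. By \eqref{eq:e}, such a student has a contract in the rotation. This happens to every student who has different colleges in $Y$ and $Y'$ and no contract in $X_B$. So for large $n$, the active rotations have total size at least $\gamma n/2$.

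At most $|J|$ rotations meet $J$. Consider an active rotation $\rho$ that does not. At that step no offer in $I$ changes, since its partner in $J$ would change too. The other offers in $X_B$ are constant along the chain. Thus $R$, like $R'$, changes exactly on $\rho$, and enrollment in $B$ is unchanged. By Lemma~\ref{lem:parity}(2), some cycle avoids $B$ and has a contract of each of its students in $\rho$. This cycle is not short, so $|\rho|\ge g_n$. There are therefore at most $|J|+|X|/g_n=o(n)$ active rotations.

\emph{The union bound.} Let $D$ contain one contract from each active rotation, and put $\sigma=u\cap D$. By Lemma~\ref{lem:basic}(4), the event in Lemma~\ref{lem:tail} occurs for $(G,D,\sigma)$ with $t=\gamma n/2$. This triple is determined by six subsets of $X$, each of size $o(n)$: the sets $X_B,I,J,D,\sigma$, and a subset of $X_B$ that records the constants and negations. So it belongs to a family of $e^{o(n)}$ triples that does not depend on $\omega$. The probability that $Y,Y'$ exist is thus at most $e^{o(n)}(1-\eps)^{\gamma n/4}$.
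\end{proof}

\subsection*{Proof of Theorem~\ref{th:large}}

\begin{proof}
Suppose that (a) fails. Take $N\to\infty$ disjoint switches, so that the market graph is a forest. Each switch has a stable allocation after any cuts: $c$ takes its favorite set of acceptable contracts, and the other students take their backups when these are acceptable. With probability tending to one, a constant fraction of the switches have no cut. Each of these has two stable allocations that differ in size by one, which proves the claim.

Now suppose that (a) holds and (b) fails, so that splitters exist.

\emph{The market.} A \emph{cell} is a circuit, whose graph is a tree, that computes $(x_1\vee x_2)\wedge(x_3\vee x_4)$ and copies the result to five outputs. One output student, the \emph{witness}, has no backup. A cell outputs $b\in\{0,1\}$ whenever at least three inputs equal $b$. Let $\kappa$ bound the number of contracts of the colleges in a cell.

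By Erd\H{o}s and Sachs (1963), for every $g\ge3$ there is an $8$-regular graph of girth at least $g$ on $N\le8^g$ vertices. Counting the vertices in a ball gives $N\ge7^{\lfloor(g-1)/2\rfloor}$. Orient the edges along Euler tours, so that each vertex has four incoming and four outgoing edges. Put a cell at each vertex, and let each edge connect a non-witness output to an input. A cycle of the market graph traces a closed trail in this graph, so it has at least $g$ students. Also, $\max_i|X_i|$ is bounded and $n\le\kappa N$. Letting $g\to\infty$ gives a regular sequence.

Call a cell \emph{damaged} if a contract of one of its colleges is in $\omega$. Cells are damaged independently, each with probability at most $\eta=\kappa\eps$. The signal on an edge is $1$ if its student reaches the next cell. A cell has no feedback, so its outgoing signals are a function of its inputs and of the cuts inside it. As before, signals that satisfy the equations of all cells give a stable allocation.

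\emph{Two exact solutions.} Fix $b\in\{0,1\}$. Set all edge signals to $b$ at time $0$, and update all cells simultaneously at each step. Let $r=\lfloor g/4\rfloor$. Up to time $r$, by the girth bound, the four inputs of a cell depend on disjoint sets of other cells.

Let $w_t$ be the largest probability, over edges, that the signal at time $t$ differs from $b$. Then $w_0=0$ and $w_{t+1}\le\eta+6w_t^2$ for $t\le r$. So $w_t\le2\eta$ for $t\le r$, provided that $\eta\le1/24$.

Let $h_t$ be the largest probability that a signal changes between times $t$ and $t+1$. For $t\ge1$, such a change requires one input of the cell to change between $t-1$ and $t$. It also requires that the cell is damaged, or that one of the other three inputs differs from $b$ at one of these two times. The second event is independent of the first and has probability at most $13\eta$. Hence $h_t\le52\eta\,h_{t-1}$ for $1\le t\le r$.

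If $52\eta\le8^{-5}$, the probability that any signal changes between times $r$ and $r+1$ is at most $4N\cdot8^{-5r}$, which tends to zero. So with probability tending to one, the signals at time $r$ give a stable allocation $Y^b$ for both values of $b$.

\emph{Their sizes.} Call a cell \emph{bad} if it is damaged or if, for some $b$, one of its inputs at time $r$ differs from $b$. This has probability at most $17\eta$. The event depends only on cells within $r$ steps upstream, so it is independent of the corresponding event for all but $16^{r+1}$ cells. Since $16^{r+1}\le16\cdot2^g=o(N)$, Chebyshev's inequality shows that at most $18\eta N$ cells are bad, with probability tending to one.

In $Y^1$, the witness of every cell that is not bad is unassigned. In $Y^0$, every unassigned student has a contract in a bad cell. Therefore
\[
|Y^0|-|Y^1|\ge N-18\eta(1+\kappa)N\ge N/2\ge n/(2\kappa)
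\]
when $\eps$ is small enough.
\end{proof}

\end{document}
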